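\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\newcommand{\op}{\mathcal{L}}
\newcommand{\DF}{\mathcal{E}}
\newcommand{\test}{\mathcal{S}}
\newcommand{\range}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Sobolev algebras under a lower Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the indices for which $W^{\alpha,p}\cap L^\infty$ is an algebra on every complete manifold with Ricci curvature bounded below. They are $\alpha<2+2/p$ when $1<p<2$, and $\alpha\leq 2+2/p$ when $2\leq p<\infty$. In this range the fractional Leibniz inequality holds with a constant independent of the dimension. For all other indices the algebra property fails on a single surface of non-negative curvature, and on a single Ricci-flat four-manifold.
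\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold without boundary, let $d\mu=e^{-\varphi}d\mathrm{vol}$ with $\varphi$ smooth, and let $\op=-\Delta+\nabla\varphi\cdot\nabla$ be the associated non-negative self-adjoint operator on $L^2(\mu)$. When no weight is mentioned, $\varphi=0$. For $\alpha>0$ and $1<p<\infty$ we work with the Bessel potential spaces
\begin{gather*}
 W^{\alpha,p}=\bigl\{f\in L^p:\op^{\alpha/2}f\in L^p\bigr\},\qquad \|f\|_{W^{\alpha,p}}=\|f\|_p+\|\op^{\alpha/2}f\|_p,\\
 \dot W^{\alpha,p}\cap L^\infty=\bigl\{f\in L^\infty:\op^{\alpha/2}f\in L^p\bigr\}.
\end{gather*}
The \emph{Sobolev algebra problem} is to decide when the bounded functions in these spaces are closed under multiplication. On $\R^n$ they always are, by the work of Strichartz~\cite{Str}, Kato and Ponce~\cite{KP} and Gulisashvili and Kon~\cite{GK}, and the accompanying Leibniz inequality is a basic tool for non-linear PDE. Here we solve the problem for the class of manifolds with Ricci curvature bounded below. Its study in this class began with the following result of Coulhon, Russ and Tardivel-Nachef.

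\begin{theorem}[\cite{CRT}]\label{thm:CRT}
Let $1<p<\infty$ and $0<\alpha\leq1$. If $\Ric\geq0$ then $\dot W^{\alpha,p}\cap L^\infty$ is an algebra. If $\Ric$ is bounded below and the injectivity radius is positive then $W^{\alpha,p}\cap L^\infty$ is an algebra.
\end{theorem}

For orders at most one the geometric hypotheses were weakened by Badr, Bernicot and Russ~\cite{BBR}, by Bernicot, Coulhon and Frey~\cite{BCF}, and by Bernicot and Frey~\cite{BF}. The order $\alpha=2$ follows easily from Bakry's theorem on the Riesz transform~\cite{Bak}. To our knowledge, orders above two have been reached only under hypotheses that control higher derivatives, such as bounded geometry~\cite{CRT} or the presence of suitable vector fields~\cite{BBR,Bru}. Looking for the obstacles to raising the order, Coulhon and Rogers~\cite{CR} showed that for each $\alpha\in(1,2)$ with $\alpha p>2$ there is a fractal on which the algebra property fails. It turns out that under a lower Ricci bound the obstruction lies along their line $\alpha=2/p$, translated by exactly two derivatives. Put
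\begin{equation*}
 \range=\Bigl\{(\alpha,p):1<p<2,\ 0<\alpha<2+\frac2p\Bigr\}\cup\Bigl\{(\alpha,p):2\leq p<\infty,\ 0<\alpha\leq2+\frac2p\Bigr\}.
\end{equation*}
This region is drawn in Figure~\ref{fig:range}.

\begin{theorem}\label{thm:main}
\textup{(i)} Suppose $\Ric+\nabla^2\varphi\geq-K$ with $K\geq0$, and let $A=\op+2K$. If $(\alpha,p)\in\range$ then $W^{\alpha,p}\cap L^\infty$ is an algebra, and on it
\begin{equation}\label{eqn:leibniz}
 \|A^{\alpha/2}(fg)\|_p\leq C(\alpha,p)\bigl(\|A^{\alpha/2}f\|_p\|g\|_\infty+\|f\|_\infty\|A^{\alpha/2}g\|_p\bigr).
\end{equation}
The constant depends only on $\alpha$ and $p$. If $K=0$ the same is true of $\dot W^{\alpha,p}\cap L^\infty$.

\textup{(ii)} There are a complete surface of non-negative curvature, bi-Lipschitz equivalent to the Euclidean plane, and a complete Ricci-flat four-manifold, with the following property. For every $\alpha>0$ and $1<p<\infty$ with $(\alpha,p)\notin\range$, neither $W^{\alpha,p}\cap L^\infty$ nor $\dot W^{\alpha,p}\cap L^\infty$ is an algebra on either of them.
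\end{theorem}
\begin{proof}
Part (i) is obtained by combining Lemma~\ref{lem:reduction} with Corollary~\ref{cor:subcritical} and Theorem~\ref{thm:critical}. Part (ii) is contained in Theorems~\ref{thm:surface} and~\ref{thm:ricciflat}.
\end{proof}

\begin{figure}
\begin{tikzpicture}
\path[fill=gray!50] (0,0)--(4,0)--(8,4)--(0,4)--cycle;
\draw[thick,<->] (0,4.5)--(0,0)--(8.7,0);
\draw[very thick] (4,0)--(6,2);
\fill (6,2) circle (2.5pt);
\draw[thick,dashed] (6,2)--(8,4)--(0,4);
\draw[thick,dotted] (2,0)--(2,4);
\draw[thick,dotted] (6,0)--(8,4);
\foreach \x/\t in {2/1,4/2,6/3,8/4}{\draw (\x,-.1)--(\x,.1); \node at (\x,-.5) {$\t$};}
\draw (-.1,2)--(.1,2);
\draw (-.1,4)--(.1,4);
\node at (-.4,2) {$\frac12$};
\node at (-.4,4) {$1$};
\node at (9.1,0) {$\alpha$};
\node at (-1.1,3) {$\displaystyle\frac1p$};
\end{tikzpicture}
\caption{The region $\range$ is shaded and contains the solid part of the critical line. The dotted lines bound the ranges of Theorem~\ref{thm:CRT} (left) and Theorem~\ref{thm:inj} (right).}\label{fig:range}
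\end{figure}

The second example shows that no stronger assumption on the Ricci tensor alone enlarges the range, short of one that excludes Ricci-flat manifolds. The first shows that neither non-negative sectional curvature nor a lower bound on the volume of balls enlarges it. The injectivity radius assumption of Theorem~\ref{thm:CRT} does.

\begin{theorem}\label{thm:inj}
If $\Ric$ is bounded below and the injectivity radius is positive, then $W^{\alpha,p}\cap L^\infty$ is an algebra for $1<p<\infty$ and $0<\alpha<3+1/p$.
\end{theorem}

We do not know whether $3+1/p$ is optimal in Theorem~\ref{thm:inj}. Theorem~\ref{thm:main} also settles how much survives of Strichartz's theorem that $W^{\alpha,p}(\R^n)$ is itself an algebra for large $\alpha$.

\begin{corollary}\label{cor:dimension}
Let $n\geq2$ and $1<p<\infty$. Consider the complete $n$-manifolds with Ricci curvature bounded below and $\inf_x\mu(B(x,1))>0$. There is an $\alpha>0$ such that $W^{\alpha,p}$ is an algebra on all of them if and only if $n<2p+2$. For $p=2$ this means $n\leq5$.
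\end{corollary}

The Euclidean proof of~\eqref{eqn:leibniz} for $\alpha>2$ is not available here, because $L^q$ estimates for the Hessian can fail for large $q$ under positive curvature~\cite{DPNZ,MV}. We use positivity in their place. When $K=0$ and $1<s<2$, the expression
\begin{equation*}
 \op^s(f^2)-2f\op^sf+4s\,\nabla f\cdot\nabla\op^{s-1}f
\end{equation*}
is a pointwise non-negative quadratic form in $f$, so its square root can be interpolated like a square function. This is a second order counterpart of the inequality of C\'ordoba and C\'ordoba~\cite{CC}; Euclidean product rules with correction terms of this kind are found in~\cite{KPV,Li}. The critical line needs a different, non-linear argument. The counterexamples start, as do those of~\cite{BST,CR}, from the fact that the Laplacian of the square of a harmonic function is a multiple of its energy density.

Section~\ref{sec:background} collects the semigroup estimates we use. Section~\ref{sec:remainder} treats the orders below the critical line and proves Theorem~\ref{thm:inj}, and Section~\ref{sec:critical} treats the line itself. In Section~\ref{sec:failure} we give a criterion for the algebra property to fail outside $\range$, which is verified on the two manifolds in Section~\ref{sec:examples}.

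\section{Laplacians with curvature bounded below and estimates for the semigroup}\label{sec:background}

Until the end of Section~\ref{sec:critical} we assume $\Ric+\nabla^2\varphi\geq-K$. We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on the exponents involved, and $p'$ for the exponent conjugate to $p$. Functions are real valued unless stated otherwise. The Dirichlet form is $\DF(f,g)=\int\nabla f\cdot\nabla g\,d\mu$, with $\DF(f)=\DF(f,f)$; by completeness its domain consists of all $f\in L^2$ with $|\nabla f|\in L^2$.

The semigroup $P_t=e^{-t\op}$ preserves constants and satisfies $|\nabla P_tf|^2\leq e^{2Kt}P_t|\nabla f|^2$, see~\cite{Bak,BGL}. In order to treat all $K$ at once we put
\begin{equation*}
 A=\op+2K,\qquad T_t=e^{-tA},\qquad \Gamma(f,g)=\nabla f\cdot\nabla g+Kfg,\qquad\Gamma(f)=\Gamma(f,f).
\end{equation*}
Then
\begin{equation}\label{eqn:gamma}
 A(f^2)=2fAf-2\Gamma(f),\qquad \Gamma(T_tf)\leq T_t\Gamma(f).
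\end{equation}
The powers $A^a$ and $\op^a$ have the same domain in $L^q$, and $K^a\|f\|_q\leq\|A^af\|_q$ for $a>0$.

Two pointwise quadratic forms will be central:
\begin{equation*}
 I_\tau(f)=T_\tau(f^2)-(T_\tau f)^2,\qquad J_\tau(f)=I_\tau(f)-2\tau\Gamma(T_\tau f).
\end{equation*}
Differentiating $r\mapsto T_r\bigl((T_{\tau-r}f)^2\bigr)$ gives
\begin{equation}\label{eqn:variance}
 I_\tau(f)=2\int_0^\tau T_r\Gamma(T_{\tau-r}f)\,dr.
\end{equation}
By~\eqref{eqn:gamma} the integrand lies between $\Gamma(T_\tau f)$ and $T_\tau\Gamma(f)$. This yields the familiar local Poincar\'e inequalities (compare~\cite[Section~4.7]{BGL}) in the form
\begin{equation}\label{eqn:poincare}
 0\leq J_\tau(f)\leq I_\tau(f)\leq\min\bigl\{T_\tau(f^2),\,2\tau T_\tau\Gamma(f)\bigr\}.
\end{equation}
In particular $\|\nabla T_\tau f\|_\infty\leq(2\tau)^{-1/2}\|f\|_\infty$. Moreover $\int J_\tau(f)\,d\mu=e^{-2K\tau}\langle m(2\tau(\op+K))f,f\rangle$ with $m(x)=1-e^{-x}-xe^{-x}\leq x^2/2$, so
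\begin{equation}\label{eqn:JL1}
 \int J_\tau(f)\,d\mu\leq2\tau^2\|Af\|_2^2.
\end{equation}

Our test functions form the class $\test$ of those $f\in\bigcap_k\dom(\op^k)$ for which $\op^kf\in L^1\cap L^\infty$ for every $k\geq0$. They are smooth, and $|\nabla f|\in L^2\cap L^\infty$. The class contains $C_c^\infty(M)$, is preserved by $T_t$ and by the positive powers of $A$, and is a core for these powers in $L^q$, $1<q<\infty$. For $u\in L^p$ or $u\in L^\infty$, the statement $A^su=h\in L^p$ means that $\int uA^s\phi\,d\mu=\int h\phi\,d\mu$ for all $\phi\in\test$. When $u\in L^p$ this says that $u$ is in the domain of $A^s$ in $L^p$.

We rely on three known results, valid for $1<q<\infty$ with constants independent of $M$. The first is Bakry's theorem~\cite{Bak} (see~\cite{CD} for an explicit constant):
\begin{equation}\label{eqn:riesz}
 \|\Gamma(f)^{1/2}\|_q\lesssim\|A^{1/2}f\|_q.
\end{equation}
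The second is Stein's maximal inequality $\|\sup_tT_t|h|\,\|_q\lesssim\|h\|_q$, see~\cite{Ste}. By duality it gives, for $G_\tau\geq0$ and $1\leq q<\infty$,
\begin{equation}\label{eqn:dualmax}
 \Bigl\|\int_0^\infty T_\tau G_\tau\frac{d\tau}\tau\Bigr\|_q\lesssim\Bigl\|\int_0^\infty G_\tau\frac{d\tau}\tau\Bigr\|_q.
\end{equation}
The third is the square function estimate~\cite{Ste,Cow,CDMY}. Write $\|G_t\|_{q,2}$ for the $L^q$ norm of $(\int_0^\infty|G_t|^2\,dt/t)^{1/2}$. Call $\psi$ \emph{admissible} if it is holomorphic in the right half-plane and, for some $\epsilon>0$, is $O(\min\{|z|^\epsilon,|z|^{-\epsilon}\})$ on each smaller sector. Then
\begin{align}
 \|\psi(tA)h\|_{q,2}&\leq C_{q,\psi}\|h\|_q&&\text{if $\psi$ is admissible},\label{eqn:square}\\
 \|\sqrt t\,\Gamma(\psi(tA)h)^{1/2}\|_{q,2}&\leq C_{q,\psi}\|h\|_q&&\text{if $z^{1/2}\psi(z)$ is admissible}.\label{eqn:gradsquare}
\end{align}
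Here~\eqref{eqn:gradsquare} follows from~\eqref{eqn:square} and the Hilbert space valued extension of~\eqref{eqn:riesz}.

We also need a Gagliardo--Nirenberg inequality, which we prove by Hedberg's method~\cite{Hed}.

\begin{lemma}\label{lem:GN}
If $0<a<s<2$, $1<p<\infty$ and $f\in\test$, then
\begin{equation*}
 \|A^af\|_{sp/a}\lesssim\|f\|_\infty^{1-a/s}\|A^sf\|_p^{a/s}.
\end{equation*}
\end{lemma}
\begin{proof}
The function $z^{-s}(1-e^{-z})^2$ is the Laplace transform of a constant multiple $k$ of $r_+^{s-1}-2(r-1)_+^{s-1}+(r-2)_+^{s-1}$, and $k\in L^1(0,\infty)$ because $0<s<2$. Hence
\begin{equation}\label{eqn:kernel}
 (1-T_t)^2f=t^s\int_0^\infty k(r)\,T_{tr}A^sf\,dr,
\end{equation}
and $|(1-T_t)^2f|\lesssim\min\{\|f\|_\infty,t^sH\}$ with $H=\sup_rT_r|A^sf|$. Since $A^af$ is a multiple of $\int_0^\infty t^{-a}(1-T_t)^2f\,dt/t$, we get $|A^af|\lesssim\|f\|_\infty^{1-a/s}H^{a/s}$. Now apply the maximal inequality.
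\end{proof}

\begin{lemma}\label{lem:reduction}
Let $0<s<2$ and $1<p<\infty$, and suppose that
\begin{equation}\label{eqn:squares}
 \|A^s(f^2)\|_p\leq C\|f\|_\infty\|A^sf\|_p\qquad\text{for all }f\in\test.
\end{equation}
Then the conclusions of Theorem~\ref{thm:main}(i) hold for $\alpha=2s$, with constant an absolute multiple of $C$.
\end{lemma}
\begin{proof}
Let $f\in W^{2s,p}\cap L^\infty$, let $B_n$ be balls exhausting $M$, and let $\eta_\epsilon$ be a smooth probability density supported in $(\epsilon,2\epsilon)$. The functions $\int\eta_\epsilon(t)P_t(f1_{B_n})\,dt$ are in $\test$, are bounded by $\|f\|_\infty$, and tend to $f$ in $W^{2s,p}$ when first $n\to\infty$ and then $\epsilon\to0$. Their squares tend to $f^2$ in $L^p$. By weak compactness, $f^2\in W^{2s,p}$ and~\eqref{eqn:squares} holds for $f$.

Next let $K=0$, $f\in L^\infty$ and $\op^sf=h\in L^p$. Put $f_t=(1-P_t)^2f$. By duality~\eqref{eqn:kernel} remains true, so $f_t\in W^{2s,p}$ and $\op^sf_t=(1-P_t)^2h$. Thus $\|\op^s(f_t^2)\|_p\leq16C\|f\|_\infty\|h\|_p$. The function $f-f_t=P_t(2f-P_tf)$ is bounded by $3\|f\|_\infty$ and has gradient $O(t^{-1/2})$, so along a sequence $t\to\infty$ it converges pointwise to a constant $c$. The bound for $\op^s(f_t^2)$ therefore passes to $\op^s((f-c)^2)$. Since $\op^s1=0$ and $|c|\leq3\|f\|_\infty$, we obtain~\eqref{eqn:squares} for $f$ with constant $16C+6$, and we may assume $C\geq1$.

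In both cases~\eqref{eqn:leibniz} follows from $4fg=(tf+g/t)^2-(tf-g/t)^2$ with $t^2=\|g\|_\infty/\|f\|_\infty$.
\end{proof}

\section{The remainder in the product rule}\label{sec:remainder}

For $f\in\test$ let $d_\tau=(T_\tau-1)f$, and define
\begin{equation*}
 R_s(f)=\begin{cases}
 \displaystyle\int_0^\infty\bigl(I_\tau(f)+d_\tau^2\bigr)\frac{d\tau}{\tau^{1+s}}&\text{if }0<s<1,\\[3mm]
 \displaystyle\int_0^\infty\bigl(J_\tau(f)+d_\tau^2+2\tau\Gamma(d_\tau)\bigr)\frac{d\tau}{\tau^{1+s}}&\text{if }1<s<2.
 \end{cases}
\end{equation*}
By~\eqref{eqn:poincare} this is a pointwise non-negative quadratic form. Let $\gamma_s$ be the value of Euler's Gamma function at $-s$, so that $\gamma_{s-1}=-s\gamma_s$ and
\begin{equation}\label{eqn:powers}
 \gamma_sA^s=\int_0^\infty(T_\tau-1)\frac{d\tau}{\tau^{1+s}}\quad(0<s<1),\qquad
 \gamma_sA^s=\int_0^\infty(T_\tau-1+\tau A)\frac{d\tau}{\tau^{1+s}}\quad(1<s<2).
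\end{equation}

\begin{proposition}\label{prop:identity}
If $f\in\test$ and $R_s(f)\in L^p$ for some $1<p<\infty$, then
\begin{align}
 A^s(f^2)&=2fA^sf+\gamma_s^{-1}R_s(f)&&\text{for }0<s<1,\label{eqn:id1}\\
 A^s(f^2)&=2fA^sf-4s\,\Gamma(f,A^{s-1}f)+\gamma_s^{-1}R_s(f)&&\text{for }1<s<2.\label{eqn:id2}
\end{align}
\end{proposition}
\begin{proof}
From the definitions, $(T_\tau-1)(f^2)=I_\tau(f)+d_\tau^2+2fd_\tau$. Adding $\tau A(f^2)$, and using~\eqref{eqn:gamma} together with $\Gamma(T_\tau f)=\Gamma(f)+2\Gamma(f,d_\tau)+\Gamma(d_\tau)$, we find
\begin{equation*}
 (T_\tau-1+\tau A)(f^2)=J_\tau(f)+d_\tau^2+2\tau\Gamma(d_\tau)+2f\,(T_\tau-1+\tau A)f+4\tau\Gamma(f,d_\tau).
\end{equation*}
Pair these two identities with $\phi\in\test$, move the operators on the left onto $\phi$, and integrate using~\eqref{eqn:powers}. The last term contributes $4\gamma_{s-1}\Gamma(f,A^{s-1}f)$.
\end{proof}

\begin{theorem}\label{thm:remainder}
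For $f\in\test$ we have $\|R_s(f)^{1/2}\|_q\leq C\|A^{s/2}f\|_q$ in each of the following cases:
\begin{enumerate}
\item[(a)] $2\leq q<\infty$ and $0<s<1$;
\item[(b)] $2<q<\infty$ and $1<s<1+2/q$;
\item[(c)] $2<q<\infty$ and $1<s<3/2+1/q$, provided $\varphi=0$, $K>0$ and the injectivity radius is positive.
\end{enumerate}
In cases (a) and (b) the constant depends only on $s$ and $q$.
\end{theorem}

The proof compares the time $\tau$ with the scale on which $f$ oscillates. Fix $0<s<2$, let $\psi(z)=z^{1-s/2}e^{-z}$, and let $B_\tau$ stand for either $I_\tau$ or $J_\tau$. For $\lambda>0$ set
\begin{equation*}
 S^B_\lambda h=\Bigl(\int_0^\infty B_\tau\bigl(\psi(\lambda\tau A)h\bigr)\frac{d\tau}\tau\Bigr)^{1/2}.
\end{equation*}
The operator $S_\lambda^B$ is sublinear because $B_\tau$ is non-negative. It suffices to estimate it for $h\in\test$, by density and Fatou's lemma.

\begin{lemma}\label{lem:decay}
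If $2\leq q<\infty$ then
\begin{equation*}
 \|S^J_\lambda h\|_q\leq\|S^I_\lambda h\|_q\lesssim\min\{1,\lambda^{-1/2}\}\|h\|_q,\qquad\|S^J_\lambda h\|_2\lesssim\lambda^{-1}\|h\|_2.
\end{equation*}
\end{lemma}
\begin{proof}
Insert either of the upper bounds~\eqref{eqn:poincare}, apply~\eqref{eqn:dualmax} in $L^{q/2}$, and substitute $t=\lambda\tau$. This bounds $\|S_\lambda^Ih\|_q$ by a multiple of $\|\psi(tA)h\|_{q,2}$, and also by a multiple of $\lambda^{-1/2}\|\sqrt t\,\Gamma(\psi(tA)h)^{1/2}\|_{q,2}$. Now use~\eqref{eqn:square} and~\eqref{eqn:gradsquare}. In the same way~\eqref{eqn:JL1} gives $\|S_\lambda^Jh\|_2\lesssim\lambda^{-1}\|tA\psi(tA)h\|_{2,2}$.
\end{proof}

\begin{lemma}\label{lem:decayinj}
If $\varphi=0$, $K>0$ and the injectivity radius is positive, then for $2<q<\infty$ and $\lambda\geq1$ we have $\|S^J_\lambda h\|_q\leq C\lambda^{-3/4}\|h\|_q$, with $C=C(M,K,q,s)$.
\end{lemma}
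\begin{proof}
Under these hypotheses Marini, Meda, Pigola and Veronelli~\cite{MMPV} proved that
\begin{equation}\label{eqn:CZ}
 \|\nabla^2u\|_r\leq C_r\|Au\|_r,\qquad1<r<\infty,
\end{equation}
for $u\in C_c^\infty(M)$. This extends to $u\in\test$, since $C_c^\infty(M)$ is a core for $A$ in $L^r$.

Let $0\leq\phi\in\test$, $Z_v=\sqrt v\,\nabla T_v\phi$ and $\phi^*=\sup_{v>0}|Z_v|$. Pointwise we have $(\phi^*)^2\lesssim\int_0^\infty(|Z_v|^2+|v\partial_vZ_v|^2)\,dv/v$, so~\eqref{eqn:gradsquare} gives $\|\phi^*\|_r\lesssim\|\phi\|_r$ for $1<r<\infty$. If $0\leq G\in\dom(\DF)$ and $0\leq t\leq\tau$, then
\begin{equation*}
 \int\phi\,(T_t-1)G\,d\mu\leq-\int_0^t\DF(G,T_v\phi)\,dv\leq2\sqrt\tau\int\phi^*|\nabla G|\,d\mu.
\end{equation*}
For $g\in\test$ and $0\leq b\leq1$ write $g_b=T_{b\tau}g$. By~\eqref{eqn:variance},
\begin{equation*}
 J_\tau(g)=2\tau\int_0^1\Bigl((T_{(1-b)\tau}-1)\Gamma(g_b)+2\tau\int_b^1\Gamma(g_c,Ag_c)\,dc\Bigr)db.
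\end{equation*}
Taking $G=\Gamma(g_b)$ we deduce
\begin{equation*}
 \int\phi J_\tau(g)\,d\mu\lesssim\int_0^1\!\!\int\Gamma(g_b)^{1/2}\Bigl(\tau^{3/2}\phi^*\bigl(|\nabla^2g_b|+K|g_b|\bigr)+\tau^2\phi\,\Gamma(Ag_b)^{1/2}\Bigr)d\mu\,db.
\end{equation*}
Now let $g=\psi(tA)h$ with $t=\lambda\tau$. Then $g_b$ is a bounded multiple of $\psi((1+b/\lambda)tA)h$. By~\eqref{eqn:square}, \eqref{eqn:gradsquare} and the Hilbert space valued extension of~\eqref{eqn:CZ}, each of
\begin{equation*}
 \sqrt t\,\Gamma(g_b)^{1/2},\qquad t\bigl(|\nabla^2g_b|+K|g_b|\bigr),\qquad\sqrt t\,\Gamma(tAg_b)^{1/2}
\end{equation*}
has $\|\cdot\|_{q,2}$ norm at most $C\|h\|_q$, uniformly in $b$ and $\lambda$. Integration against $d\tau/\tau$ and H\"older's inequality give $\int\phi\,(S_\lambda^Jh)^2\,d\mu\leq C\lambda^{-3/2}\|\phi\|_{(q/2)'}\|h\|_q^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:remainder}]
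Let $h=A^{s/2}f$. We have $\tau^{-s/2}d_\tau=\psi_0(\tau A)h$ with $\psi_0(z)=z^{-s/2}(e^{-z}-1)$. This function is admissible, and so is $z^{1/2}\psi_0(z)$ when $s>1$. The terms of $R_s(f)$ containing $d_\tau$ are therefore controlled by~\eqref{eqn:square} and~\eqref{eqn:gradsquare}.

For the remaining term we use, for each $\tau$, the formula
\begin{equation*}
 f=\int_0^\infty(\lambda\tau)^{s/2}\psi(\lambda\tau A)h\,\frac{d\lambda}\lambda.
\end{equation*}
It holds in $L^2$ modulo the kernel of $A$, on which $B_\tau$ vanishes. Minkowski's inequality gives
\begin{equation}\label{eqn:minkowski}
 \|\tau^{-s/2}B_\tau(f)^{1/2}\|_{q,2}\leq\int_0^\infty\lambda^{s/2}\|S^B_\lambda h\|_q\frac{d\lambda}\lambda.
\end{equation}
Lemma~\ref{lem:decay} bounds the part $\lambda\leq1$ in all cases, and with $B=I$ it proves (a).

For $B=J$ and $\lambda\geq1$, apply the Marcinkiewicz theorem between $L^2$, where the norm is $O(\lambda^{-1})$, and $L^r$ with $r$ large, where it is $O(\lambda^{-1/2})$. The norm on $L^q$ is $O(\lambda^{-(1+\theta)/2})$, where $1/q=\theta/2+(1-\theta)/r$, and $\theta$ increases to $2/q$ as $r\to\infty$. Hence~\eqref{eqn:minkowski} converges if $s<1+2/q$, which is (b). In case (c), Lemma~\ref{lem:decayinj} improves the bound to $O(\lambda^{-(3+\theta)/4})$, and~\eqref{eqn:minkowski} converges if $s<3/2+1/q$.
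\end{proof}

\begin{corollary}\label{cor:subcritical}
If $1<p<\infty$ and $0<s<1+1/p$ then~\eqref{eqn:squares} holds with $C=C(s,p)$. Under the additional hypotheses of Theorem~\ref{thm:remainder}(c) it holds for $0<s<3/2+1/(2p)$, with a constant that may depend on $M$ and $K$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:GN}, $\|A^{s/2}f\|_{2p}^2\lesssim\|f\|_\infty\|A^sf\|_p$. For $s=1$ the claim follows from this, \eqref{eqn:gamma} and~\eqref{eqn:riesz}. For $s\neq1$, Theorem~\ref{thm:remainder} with $q=2p$ gives the required bound for $\|R_s(f)\|_p$. It remains to estimate the middle term of~\eqref{eqn:id2}, and by~\eqref{eqn:riesz} and Lemma~\ref{lem:GN},
\begin{equation*}
 \|\Gamma(f,A^{s-1}f)\|_p\lesssim\|A^{1/2}f\|_{2sp}\|A^{s-1/2}f\|_{sp/(s-1/2)}\lesssim\|f\|_\infty\|A^sf\|_p.\qedhere
\end{equation*}
\end{proof}

Together with Lemma~\ref{lem:reduction}, the second statement proves Theorem~\ref{thm:inj}.

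\section{The critical line}\label{sec:critical}

\begin{theorem}\label{thm:critical}
If $2\leq p<\infty$ and $s=1+1/p$ then~\eqref{eqn:squares} holds with $C=C(p)$.
\end{theorem}

The main point is to estimate $\op^{1/p}|\nabla f|^2$ in $L^p$. Bochner's formula controls the energy of $|\nabla f|^p$, and the next proposition converts that information into fractional smoothness of $|\nabla f|^2$. On $\R^n$, with the larger Slobodeckij space in place of the Bessel potential space, it is a theorem of Mironescu~\cite{Mir}. Our proof uses Stein's method of analytic families and a Bellman function argument of the kind commonly used for Carleson embeddings.

\begin{proposition}\label{prop:root}
If $2\leq p<\infty$ and $0\leq U\in\dom(\DF)\cap L^\infty$, then $\|\op^{1/p}U\|_p^p\lesssim\DF(U^{p/2})$.
\end{proposition}
\begin{proof}
The case $p=2$ is an equality, so let $p>2$. Put $w=U^{p/2}$, $\theta=2/p$ and $\rho=p'\in(1,2)$. Fix $0\leq h\in L^1\cap L^\infty$ with $\|h\|_\rho=1$. Given $\delta>0$, choose $\epsilon>0$ with $\epsilon^\rho\|w\|_2^2\leq\delta^2$, and let $v=\epsilon+P_th$.

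The function $\Theta(x)=(x+\epsilon)^\rho-\epsilon^\rho-\rho\epsilon^{\rho-1}x$ satisfies $0\leq\Theta(x)\leq x^\rho$ for $x\geq0$. Differentiating $\int\Theta(P_th)\,d\mu$ in $t$ therefore gives
\begin{equation}\label{eqn:energy1}
 \int_0^\infty\!\!\int v^{\rho-2}|\nabla v|^2\,d\mu\,dt\leq\frac1{\rho(\rho-1)}.
\end{equation}
Next let $g\in L^2$ with $|g|\leq2$, and let $u=P_{jt}g$ with $j=1$ or $2$. Then
\begin{align*}
 -\frac d{dt}\int u^2v^\rho\,d\mu
 &=\int\Bigl(2jv^\rho|\nabla u|^2+2\rho(j+1)uv^{\rho-1}\nabla u\cdot\nabla v+\rho(\rho-1)u^2v^{\rho-2}|\nabla v|^2\Bigr)d\mu\\
 &\geq\int v^\rho|\nabla u|^2\,d\mu-C\int v^{\rho-2}|\nabla v|^2\,d\mu.
\end{align*}
Integrating and using~\eqref{eqn:energy1},
\begin{equation}\label{eqn:energy2}
 \int_0^\infty\!\!\int v^\rho|\nabla P_{jt}g|^2\,d\mu\,dt\lesssim1+\int g^2(h+\epsilon)^\rho\,d\mu\lesssim1+\epsilon^\rho\|g\|_2^2.
\end{equation}
By taking real and imaginary parts, the same holds for complex $g$.

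For $0\leq\operatorname{Re}z\leq1$ let $F_z=(w+\delta)^z-\delta^z$, and for $R>1$ let
\begin{equation*}
 \Phi(z)=\int_{1/R}^Rt^{-z/2}\int v^{\rho(1-z/2)-1}\,\nabla(P_t-P_{2t})F_z\cdot\nabla v\,d\mu\,dt.
\end{equation*}
Since $v$ and $w+\delta$ are bounded above and below, $\Phi(z)/(1+z)$ is bounded and continuous on the strip and holomorphic inside it.

If $z=iy$ then $|F_z|\leq\min\{2,|y|w/\delta\}$, and the power of $v$ has modulus $v^{\rho/2}v^{\rho/2-1}$. The Cauchy--Schwarz inequality, \eqref{eqn:energy1} and~\eqref{eqn:energy2} give $|\Phi(z)|\lesssim1+|y|$.

If $z=1+iy$ then $|\nabla F_z|=|z||\nabla w|$, and the power of $v$ has modulus $v^{\rho/2-1}$. By~\eqref{eqn:energy1} and the spectral theorem,
\begin{equation*}
 |\Phi(z)|^2\lesssim\int_0^\infty\bigl\|\nabla(P_t-P_{2t})F_z\bigr\|_2^2\,\frac{dt}t\lesssim|z|^2\DF(w).
\end{equation*}

The three lines theorem yields $|\Phi(\theta)|\lesssim\DF(w)^{1/p}$. At $z=\theta$ the exponent of $v$ is zero, so
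\begin{equation*}
 \Phi(\theta)=\int_{1/R}^Rt^{-1/p}\bigl\langle\op(P_{2t}-P_{3t})F_\theta,h\bigr\rangle\,dt.
\end{equation*}
As $\delta\to0$ we have $F_\theta\to U$ in $L^2$, because $0\leq F_\theta\leq U$. Letting then $R\to\infty$, the integral tends to $c_p\langle\op^{1/p}U,h\rangle$ with $c_p=\int_0^\infty t^{-1/p}(e^{-2t}-e^{-3t})\,dt>0$. The proposition follows by duality.
\end{proof}

The next estimate is the integral form of Bernstein's method.

\begin{lemma}\label{lem:bochner}
Let $f\in\test$, $U=|\nabla f|^2$ and $2\leq p<\infty$. Then $U\in\dom(\DF)$ and
\begin{equation*}
 \DF(U^{p/2})\lesssim\int U^{p-1}(\op f)^2\,d\mu+K\int U^p\,d\mu.
\end{equation*}
\end{lemma}
\begin{proof}
Bochner's formula gives $\frac12\op U\leq\nabla f\cdot\nabla\op f+KU$. Multiply by $\chi^2U^{p-1}$, where $0\leq\chi\leq1$ is Lipschitz with compact support, and integrate by parts, moving the gradient off $\op f$ on the right. With $Y=\int\chi^2U^{p-2}|\nabla U|^2\,d\mu$ this gives
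\begin{align*}
 \frac{p-1}2Y\leq\int\Bigl(&\chi|\nabla\chi|U^{p-1}|\nabla U|+\chi^2U^{p-1}(\op f)^2+(p-1)\chi^2|\op f|U^{p-3/2}|\nabla U|\\
 &+2\chi|\nabla\chi||\op f|U^{p-1/2}+K\chi^2U^p\Bigr)d\mu.
\end{align*}
By Young's inequality, $Y\lesssim\int U^{p-1}(\op f)^2\,d\mu+\int(K+|\nabla\chi|^2)U^p\,d\mu$. Now $U\in L^1\cap L^\infty$, and by completeness we may let $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$. The case $p=2$ shows that $U\in\dom(\DF)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Let $\sigma=1/p$, so that $s=1+\sigma$ and $sp=p+1$. Write $U=|\nabla f|^2$ and $Q=\|f\|_\infty\|A^sf\|_p$. Since $A(f^2)=2fAf-2Kf^2-2U$, it suffices to show that $A^\sigma$ maps each of these three terms to a function of $L^p$ norm $\lesssim Q$.

For the first, polarize~\eqref{eqn:id1} and use the Cauchy--Schwarz inequality for $R_\sigma$:
\begin{equation*}
 |A^\sigma(fAf)|\lesssim|fA^sf|+|Af||A^\sigma f|+R_\sigma(f)^{1/2}R_\sigma(Af)^{1/2}.
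\end{equation*}
By H\"older's inequality and Theorem~\ref{thm:remainder}(a), which applies because both exponents in the last product below are at least $p\geq2$,
\begin{equation*}
 \|A^\sigma(fAf)\|_p\lesssim Q+\|Af\|_{sp}\|A^\sigma f\|_{sp/\sigma}+\|A^{\sigma/2}f\|_{2sp/\sigma}\|A^{1+\sigma/2}f\|_{sp/(1+\sigma/2)}.
\end{equation*}
This is $\lesssim Q$ by Lemma~\ref{lem:GN}. For the second term, Corollary~\ref{cor:subcritical} gives $K\|A^\sigma(f^2)\|_p\lesssim K\|f\|_\infty\|A^\sigma f\|_p\leq Q$.

For the third, \eqref{eqn:powers} shows that $A^\sigma-\op^\sigma$ has norm at most $(2K)^\sigma$ on $L^p$. Proposition~\ref{prop:root} and Lemma~\ref{lem:bochner} therefore give
\begin{equation*}
 \|A^\sigma U\|_p^p\lesssim\|U\|_{p+1}^{p-1}\|\op f\|_{p+1}^2+K\|U\|_p^p.
\end{equation*}
By~\eqref{eqn:riesz} and Lemma~\ref{lem:GN},
\begin{equation*}
 \|U\|_{p+1}\lesssim\|f\|_\infty^{2-1/s}\|A^sf\|_p^{1/s},\qquad
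 \|\op f\|_{p+1}\lesssim\|Af\|_{p+1}\lesssim\|f\|_\infty^{1-1/s}\|A^sf\|_p^{1/s},
\end{equation*}
and $K^\sigma\|U\|_p\lesssim K^\sigma\|f\|_\infty\|Af\|_p\leq Q$. Since $(p+1)/s=p$, we conclude that $\|A^\sigma U\|_p^p\lesssim Q^p$.
\end{proof}

\section{Failure of the algebra property}\label{sec:failure}

Our examples contain regions on which $\op$ acts as $-V^{-1}\Delta$, where $\Delta$ now denotes the Laplacian of $\R^d$, $d=2$ or $3$. There a coordinate function is harmonic and has energy density $1/V$. We make $V$ irregular near many small sets of codimension two, and detect this with the following test functions.

Fix an even $\eta\in C_c^\infty((-2,2))$ with $0\leq\eta\leq1$ and $\eta=1$ on $[-1,1]$. For an integer $N\geq2$ and $1\leq i,k\leq N$, let $z_i=(i/N,0)\in\R^2$ and $\rho_k=2^{-k}/(4N)$. When $d=2$ put
\begin{equation*}
 w_k(y)=\sum_{i=1}^N\eta\bigl(|y-z_i|/\rho_k\bigr),
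\end{equation*}
and let $\omega_N$ be the probability measure with density proportional to $\sum_i\eta(2|y-z_i|/\rho_N)$. The summands have disjoint supports. We have
\begin{equation}\label{eqn:logpotential}
 \sup_{N}\sup_{y\in\R^2}\int\log^+\frac1{|y-z|}\,d\omega_N(z)<\infty.
\end{equation}
Indeed, the bump nearest to $y$ contributes at most $N^{-1}(C+\log(1/\rho_N))$, and the others at most $2N^{-1}\sum_{i\leq N}\log(4N/i)$.

When $d=3$, multiply $w_k(y_1,y_2)$ by $\eta(y_3)$, multiply the density of $\omega_N$ by $\eta(2y_3)$ and normalize it again, keeping the same notation. Let $D_r$ be the open ball of radius $r$ about the origin of $\R^d$. In both dimensions $w_k$ and $\omega_N$ are supported in $D_3$, and
\begin{equation}\label{eqn:wk}
 0\leq w_k\leq1,\qquad w_k=1\text{ on }\supp\omega_N,\qquad|\Delta w_k|\leq C\rho_k^{-2},\qquad|\supp w_k|\leq CN\rho_k^2.
\end{equation}

Let $b\geq1$ and $c>0$. An \emph{$(N,b)$-patch of weight $c$} in $M$ consists of an open set $\Omega\subset M$, a smooth proper map $\pi:\Omega\to D_6$ and a function $V:D_6\to(0,\infty]$ such that
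\begin{equation*}
 \pi_*\mu=cV\,dy,\qquad\op(u\circ\pi)=-(V^{-1}\Delta u)\circ\pi\quad\text{for }u\in C_c^\infty(D_6),
\end{equation*}
and
\begin{enumerate}
\item[(P1)] $V\geq1/b$, $\int_{D_6}V\,dy\leq b$, and $\|V\|_{C^l(D_6\setminus D_4)}\leq C_l\,b$ for every $l$;
\item[(P2)] $\int_{\supp w_k}V\,dy\leq bN\rho_k^2$ for $1\leq k\leq N$;
\item[(P3)] $\int V^{-1}\Delta w_k\,dy\geq1/b$ for $1\leq k\leq N$.
\end{enumerate}
The constants $C_l$ are to be the same for all patches under consideration.

\begin{theorem}\label{thm:failure}
Let $M$ be complete. Suppose that for each $j$ it contains a finite disjoint family of $(N_j,b_j)$-patches with total weight in $[1,2]$, where $N_j\to\infty$ and $\log b_j=o(\log N_j)$. If $\alpha>0$, $1<p<\infty$ and $(\alpha,p)\notin\range$, then neither $W^{\alpha,p}\cap L^\infty$ nor $\dot W^{\alpha,p}\cap L^\infty$ is an algebra.
\end{theorem}

On the critical line we shall add up all $N$ scales, using a standard device from real interpolation.

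\begin{lemma}\label{lem:sum}
Let $1<q_0<r<q_1<\infty$, and let $h_1<\dots<h_N$ be a positive geometric progression with ratio $\kappa>1$. If functions $g_k$ on a measure space satisfy $\|g_k\|_q\leq h_k^{1-r/q}$ for $q=q_0,q_1$, then $\|\sum_kg_k\|_r^r\leq CN$ with $C=C(q_0,q_1,r,\kappa)$.
\end{lemma}
\begin{proof}
Given $\lambda>0$, estimate the sum over $h_k\leq\lambda$ in $L^{q_1}$ and the sum over $h_k>\lambda$ in $L^{q_0}$. Both series of norms are geometric, so by Chebyshev's inequality the set $\{|\sum g_k|>2\lambda\}$ has measure at most a multiple of
\begin{equation*}
 \lambda^{-q_1}\min\{\lambda,h_N\}^{q_1-r}\,1_{\lambda\geq h_1}+\lambda^{-q_0}\max\{\lambda,h_1\}^{q_0-r}\,1_{\lambda<h_N}.
\end{equation*}
The integral of this against $\lambda^{r-1}d\lambda$ is $O(1+\log(h_N/h_1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
If $\dot W^{\alpha,p}\cap L^\infty$ is an algebra then so is its intersection with $L^p$. We may therefore assume, for a contradiction, that $W^{\alpha,p}\cap L^\infty$ is an algebra. By the closed graph and uniform boundedness theorems, multiplication is then bounded on this Banach space.

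We drop the index $j$; below, $C$ is independent of it. Identify $u\in C_c^\infty(D_6)$ with the element of $C_c^\infty(M)$ that equals $u\circ\pi$ on each patch of the $j$-th family and vanishes elsewhere. Let $f=\chi y_1$, where $\chi\in C_c^\infty(D_5)$ equals $1$ on $D_4$. Since $\Delta f=0$ on $D_4$, (P1) gives $\|\op^lf\|_p\leq Cb^C$ for each fixed $l\geq0$. The moment inequality
\begin{equation*}
 \|\op^{\theta a}u\|_q\leq C\|u\|_q^{1-\theta}\|\op^au\|_q^\theta,\qquad0<\theta<1,
\end{equation*}
shows that $\|f\|_{W^{\alpha,p}}+\|f\|_\infty\leq Cb^C$. Using the boundedness of multiplication and the moment inequality again, for each $s\in(0,\alpha/2]$ we have
\begin{equation}\label{eqn:upper}
 \|\op^s(f^2)\|_p\leq Cb^C.
\end{equation}

On the support of $w_k$ we have $\op(f^2)=-2/V$. By (P3), for $0<\theta<1$,
\begin{equation}\label{eqn:lower}
 \int\op^{2-\theta}(f^2)\,\op^\theta w_k\,d\mu=\int\op(f^2)\,\op w_k\,d\mu=\sum_{\text{patches}}2c\int V^{-1}\Delta w_k\,dy\geq\frac2b.
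\end{equation}
By (P1), (P2) and~\eqref{eqn:wk}, $|\op w_k|\leq Cb\rho_k^{-2}$ and $\mu(\supp w_k)\leq2bN\rho_k^2$. The moment inequality gives
\begin{equation}\label{eqn:testnorm}
 \|\op^\theta w_k\|_q\leq Cb^2\rho_k^{-2\theta}(N\rho_k^2)^{1/q},\qquad1<q<\infty.
\end{equation}

Suppose first that $\alpha>2+2/p$. Then there is $0<\theta<1/p'$ with $2-\theta\leq\alpha/2$. Taking $k=N$ in \eqref{eqn:upper}--\eqref{eqn:testnorm} we obtain
\begin{equation*}
 1\leq Cb^CN^{1/p'}\rho_N^{2(1/p'-\theta)}.
\end{equation*}
This is false for large $j$, because $\rho_N\leq2^{-N}$.

The remaining case is $\alpha=2+2/p$ with $p<2$. Take $\theta=1/p'$, so that $2-\theta=\alpha/2$. By~\eqref{eqn:testnorm}, Lemma~\ref{lem:sum} applies to $g_k=\op^\theta w_k/(Cb^2)$ and the measure $\mu/N$, with $r=p'$ and $h_k=\rho_k^{-2/p'}$. It gives $\|\sum_k\op^\theta w_k\|_{p'}\leq Cb^2N^{2/p'}$. Summing~\eqref{eqn:lower} over $k$ and using~\eqref{eqn:upper},
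\begin{equation*}
 N\leq Cb^CN^{2/p'}.
\end{equation*}
This too is false for large $j$, because $p'>2$.
\end{proof}

\section{Specific Riemannian examples}\label{sec:examples}

Curvature concentrated near points of a convex surface was used in~\cite{DPNZ,MV} to disprove Hessian estimates. Our first example is of the same nature. Let $N_j=2^{j^2}$ and $x_j=(20j,0)\in\R^2$, put
\begin{equation*}
 \zeta(x)=\sum_{j=1}^\infty2^{-j}\int\log\frac1{|x-x_j-z|}\,d\omega_{N_j}(z),
\end{equation*}
and let $\Sigma$ be $\R^2$ with the metric $e^\zeta|dx|^2$.

\begin{theorem}\label{thm:surface}
The surface $\Sigma$ is smooth and complete, has non-negative curvature, and is bi-Lipschitz equivalent to the Euclidean plane. It satisfies the hypotheses of Theorem~\ref{thm:failure}.
\end{theorem}
\begin{proof}
The series converges locally uniformly with all its derivatives, and $-\Delta\zeta=2\pi\sum_j2^{-j}\omega_{N_j}(\cdot-x_j)$. Hence the Gauss curvature $-\frac12e^{-\zeta}\Delta\zeta$ is non-negative.

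If $20j+2\leq|x|/2$, the $j$-th integral is $-\log(2+|x|)+O(1)$. For the other $j$ it lies between $-\log(Cj)$ and $C$, by~\eqref{eqn:logpotential}, and their weights $2^{-j}$ add up to $O(2^{-|x|/40})$. Therefore
\begin{equation}\label{eqn:zeta}
 \zeta(x)=-\log(2+|x|)+O(1).
\end{equation}
It follows that $x\mapsto x/\sqrt{2+|x|}$ is a bi-Lipschitz map from $\Sigma$ onto the Euclidean plane. In particular $\Sigma$ is complete.

On $\Sigma$ we have $d\mu=e^\zeta dx$ and $\op=-e^{-\zeta}\Delta$. Take $\Omega=x_j+D_6$, with $\pi$ the translation onto $D_6$, weight $1$, and $V=e^{\zeta(x_j+\cdot)}$. By~\eqref{eqn:zeta}, $1/(Cj)\leq V\leq C$. The set $x_j+(D_6\setminus D_4)$ is at distance at least $1$ from the support of $\Delta\zeta$, so each derivative of $\zeta$ of positive order is bounded there, uniformly in $j$. Finally, $\Delta e^{-\zeta}\geq-e^{-\zeta}\Delta\zeta$, so by~\eqref{eqn:wk}
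\begin{equation*}
 \int V^{-1}\Delta w_k\,dy=\int w_k\,\Delta(V^{-1})\,dy\geq C^{-1}2^{-j}\int w_k\,d\omega_{N_j}=C^{-1}2^{-j}.
\end{equation*}
Thus (P1)--(P3) hold with $b_j=C2^j$, and $\log b_j=o(\log N_j)$.
\end{proof}

The second example comes from the Gibbons--Hawking construction~\cite{GH}, with infinitely many centres as in the work of Anderson, Kronheimer and LeBrun~\cite{AKL}. Let $\mathcal P\subset\R^3$ be a closed discrete set for which
\begin{equation*}
 H(x)=1+\sum_{a\in\mathcal P}\frac1{2|x-a|}
\end{equation*}
is finite off $\mathcal P$. There is a circle bundle over $\R^3\setminus\mathcal P$ with a connection form $\vartheta$, of period $2\pi$, such that $d\vartheta=*dH$. The metric $H|dx|^2+H^{-1}\vartheta^2$ is hyperk\"ahler, hence Ricci-flat. It extends smoothly to the four-manifold $M$ obtained by adding one point over each $a\in\mathcal P$, and the projection extends to a smooth proper map $\Pi:M\to\R^3$. Since $H\geq1$, this map is $1$-Lipschitz, and so $M$ is complete. The formula for the metric gives
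\begin{equation}\label{eqn:GH}
 \Pi_*\mu=2\pi H\,dx,\qquad\op(u\circ\Pi)=-(H^{-1}\Delta u)\circ\Pi.
\end{equation}
We shall let clusters of centres imitate continuous mass distributions, an idea that Hattori~\cite{Hat} used to study tangent cones at infinity.

\begin{theorem}\label{thm:ricciflat}
The set $\mathcal P$ can be chosen so that the complete Ricci-flat manifold $M$ satisfies the hypotheses of Theorem~\ref{thm:failure}.
\end{theorem}
\begin{proof}
Take $d=3$ and let $V_N(y)=\int|y-z|^{-1}d\omega_N(z)$. Integrating first in $z_3$ and using~\eqref{eqn:logpotential}, we find $1/9\leq V_N\leq C$ on $D_6$. Also $\Delta(V_N^{-1})\geq-V_N^{-2}\Delta V_N=4\pi V_N^{-2}\omega_N$. As in the previous proof, $V_N$ satisfies (P1)--(P3) with an absolute constant $b$.

Approximate $\omega_N$ weakly by uniform probability measures on sets of $n$ distinct points $y^1,\dots,y^n\in D_3$, with $n\to\infty$. Consider the functions
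\begin{equation}\label{eqn:discrete}
 V(y)=\frac1n\sum_{i=1}^n\frac1{|y-y^i|}+e(y),
\end{equation}
where $e$ is any harmonic function on $D_7$ with $0\leq e\leq8/n^2$. They are at least $1/9$ on $D_6$ and satisfy (P1) with absolute constants. The map $z\mapsto|\cdot-z|^{-1}$ is continuous into $L^1(D_6)$, so $V\to V_N$ in $L^1(D_6)$ uniformly in $e$, and then also $V^{-1}\to V_N^{-1}$. For fixed $N$, (P2) and (P3) are finitely many conditions. Hence, after increasing the absolute constant $b$, we can fix $n=n_N\geq14$ and the points $y^i$ so that every function~\eqref{eqn:discrete} satisfies (P1)--(P3).

Call $\{x_0+(2/n)y^i:1\leq i\leq n\}$ a cluster of type $N$ with centre $x_0$. Form a sequence of clusters in which each type $N\geq2$ occurs $\lceil n_N/4\pi\rceil$ times. Choose the centres successively, tending to infinity and so far apart that the unit balls about them are disjoint and the $m$-th cluster contributes at most $2^{-m}$ to $H$ on the unit ball about every other centre. Let $\mathcal P$ be the union of the clusters. By Harnack's theorem the series for $H$ converges off $\mathcal P$.

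Near a cluster of type $N$, use the coordinate $y$ given by $x=x_0+(2/n)y$. Then $H=(n^2/4)V$ with $V$ as in~\eqref{eqn:discrete}, and
\begin{equation*}
 H^{-1}\Delta_x=V^{-1}\Delta_y,\qquad2\pi H\,dx=\frac{4\pi}nV\,dy.
\end{equation*}
By~\eqref{eqn:GH}, the part of $M$ lying over $\{|y|<6\}$ is an $(N,b)$-patch of weight $4\pi/n_N$. The patches of type $N$ are disjoint and have total weight in $[1,2]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dimension}]
If $n<2p+2$, choose $n/p<\alpha<2+2/p$. On the manifolds in question the heat kernel is $O(t^{-n/2})$ for $t\leq1$, by~\cite{LY} and volume comparison. Hence $W^{\alpha,p}\subset L^\infty$, and Theorem~\ref{thm:main}(i) applies.

If $n\geq2p+2$, let $M$ be the product of $\Sigma$ with a flat $(n-2)$-torus of volume one. It belongs to the class, and it inherits the patches of $\Sigma$. Suppose $W^{\alpha,p}$ is an algebra on $M$. Then $\|f\|_{kp}^k=\|f^k\|_p\leq C^k\|f\|_{W^{\alpha,p}}^k$ for every $k$, so $W^{\alpha,p}\subset L^\infty$. Applied to functions supported in one chart, the sharpness of the Euclidean Sobolev embedding forces $\alpha>n/p\geq2+2/p$. This contradicts Theorem~\ref{thm:failure}.
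\end{proof}

\end{document}
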